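# Integral biinvariant diagonal classes for compact Lie groups and loop groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Hamiltonian torus action on a compact manifold $X$, Mundet i Riera constructed a rational equivariant cohomology class on $X\times X$ that restricts to the diagonal of every regular symplectic quotient. He asked whether such classes exist over the integers, for nonabelian groups, and for loop groups. We answer all three questions affirmatively. We construct integral classes for all compact connected Lie groups and for the loop groups of the simply connected ones, with no hypothesis on torsion or on the orders of stabilizers.

## 1. Introduction

### 1.1 The problem

Let $G$ be a compact connected Lie group. Let $X$ be a compact Hamiltonian $G$-manifold of dimension $2n$, with equivariant moment map $\mu:X\to\mathfrak g^*$. Let $\alpha\in\mathfrak g^*$ have stabilizer $L$, and put $Z_\alpha=\mu^{-1}(\alpha)$.

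The value $\alpha$ is *regular* if and only if $L$ acts on $Z_\alpha$ with finite stabilizers. In that case $Y_\alpha=Z_\alpha/L$ is a symplectic orbifold of dimension
$$r=2n-\dim G-\dim L,$$
and the action map
$$a_\alpha:L\times Z_\alpha\to Z_\alpha\times Z_\alpha,\qquad (g,z)\mapsto(z,gz),$$
is an immersion. It is $L\times L$-equivariant for the action $(g_1,g_2)(g,z)=(g_2gg_1^{-1},g_1z)$. Its normal bundle is the pullback of the symplectic bundle $TZ_\alpha/\mathfrak l$, so it is oriented. The *diagonal class* is the Gysin class
$$\delta_\alpha=(a_\alpha)_*1\in H^{r}_{L\times L}(Z_\alpha\times Z_\alpha;\mathbb Z).$$

Rationally, $\delta_\alpha$ is the Poincaré dual of the diagonal of $Y_\alpha$, multiplied on each component by the order of the generic stabilizer. This order is $1$ for an effective torus action on a connected $X$.

The problem is to find **one** class on $X\times X$ that restricts to $\delta_\alpha$ at **all** regular levels.

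### 1.2 Previous results

Mundet i Riera [M] constructed such a class for tori, with rational coefficients, using multivalued perturbations of gradient flows. His proof is detailed for the circle and sketched in higher rank. For algebraic actions on projective manifolds, he notes that the closure of the complexified orbit relation defines an integral class. In the symplectic setting he asks about integer coefficients, nonabelian groups and loop groups [M, §1.8].

Bellmunt [B] developed the circle case further, again over $\mathbb Q$. He proved a product formula and showed that the class is not unique in general.

For a *single* central level, a rational lift of $\delta_\alpha$ exists by the surjectivity theorem of Kirwan [K] or, for loop groups, of Bott, Tolman and Weitsman [BTW]. Harada and Selick [HS] proved loop group surjectivity in $K$-theory.

For compact groups, Pomerleano and Teleman [PT] proved that the Kirwan map is split surjective after inverting the orders of the stabilizers, and that this inversion is necessary. They also proved surjectivity in complex cobordism with nothing inverted. This last result yields an integral lift of $\delta_\alpha$ for one central level at a time.

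These surjectivity theorems do not by themselves give a common lift. The joint restriction map to several levels is generally not onto.

### 1.3 New results

**Theorem A.** *Let $G$ be any compact connected Lie group and $X$ a compact Hamiltonian $G$-manifold. Let $\sigma$ be a relatively open face of a closed Weyl chamber, and let $L$ be the common stabilizer of its points.*

1. *There is a class $\Delta\in H^{r}_{L\times L}(X\times X;\mathbb Z)$ such that*
$$\Delta|_{Z_\alpha\times Z_\alpha}=\delta_\alpha\qquad\text{for every regular }\alpha\in\sigma.$$
2. *There is a rational class with the same property that is invariant under all $\mu$-preserving equivariant symplectomorphisms of $X$.*

The smallest face is $\mathfrak z^*=(\mathfrak g^*)^G$, and there $L=G$. So one class in $H^{2n-2\dim G}_{G\times G}(X\times X;\mathbb Z)$ serves all regular quotients $\mu^{-1}(\alpha)/G$. For a torus, this is an integral version of the existence theorem of [M].

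At noncentral levels one cannot use $G\times G$ in place of $L\times L$. Indeed, if $0$ is regular and $\alpha$ is small, then $Y_\alpha$ is a $G/L$-bundle over $Y_0$, and $H_G^*(X;\mathbb Q)$ produces only classes pulled back from $Y_0$.

**Theorem B.** *Let $G$ be compact, connected and simply connected. Let $\mathcal X$ be a Hamiltonian $LG$-space with proper moment map, as in [AMM, BTW], and put $2n=\dim(\mathcal X/\Omega G)$. Let $\sigma$ be a relatively open face of the closed fundamental alcove, with common stabilizer $L\subset LG$. Then there is a class*
$$\Delta\in H^r_{L\times L}(\mathcal X\times\mathcal X;\mathbb Z)$$
*that restricts to $\delta_\alpha$ for every regular $\alpha\in\sigma$.*

In Theorem B, $L$ and $Z_\alpha$ are compact, and $\delta_\alpha$ is defined as before.

**Corollary C.** *In either setting, let $\alpha\in\sigma$ be regular, and let $\ell$ be the least common multiple of the orders of the stabilizers on $Z_\alpha$. Then $\Delta$ induces a right inverse of the $L$-equivariant Kirwan map to $H^*(Y_\alpha;\mathbb Z[1/\ell])$.*

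Thus one correspondence splits the Kirwan maps of all chambers. This recovers [PT, Theorem 1.1] and extends it to loop groups. We do not claim that the integral class is canonical, or that its rationalization is the particular class of [M].

### 1.4 The method

We replace the missing complexified action on $X$ by an auxiliary compact manifold $P\supset G^{\mathbb C}$. In $X\times X\times P$ we thicken the graph of the $G$-action to a submanifold with boundary. The boundary misses the zero level $W$ of the moment map of a certain subgroup of $G\times G$, so the graph defines a cobordism class near $W$. This one level contains deformed copies of $Z_\alpha\times Z_\alpha\times P$ for all chambers at once. We extend the class from $W$ and integrate over $P$.

The use of complex cobordism in Kirwan's argument is due to [PT]. For the circle, an auxiliary $\mathbb{CP}^1$ that records the flow parameter appears in [B].

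## 2. An extension theorem

All equivariant cohomology theories are Borel theories. Fix a prime $p$, and let $E$ be the $p$-completion of the complex cobordism spectrum $MU$. We use three standard facts.

* Complex vector bundles have Thom classes in $E$. The natural map $E^*\to H^*(-;\mathbb Z_p)$ preserves them, where $\mathbb Z_p$ denotes the $p$-adic integers.
* For a finite complex $F$, the group $E^j(F)=MU^j(F)\otimes\mathbb Z_p$ is compact. Inverse limits of compact groups are exact, so the $E$-cohomology of a CW complex is the inverse limit over its finite subcomplexes.
* For a finite complex $F$, Landweber's filtration theorem [La] gives a finite filtration of $MU^*(F)$ by $MU^*$-submodules. Each quotient is a shift of $MU^*$ or of $MU^*/(q,v_1,\dots,v_{h-1})$, with $q$ prime and $1\le h<\infty$.

The first lemma is a variant of [PT, Lemma 3.1] that needs no finiteness assumption on the base.

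**Lemma 1.** *Let $J$ be a compact Lie group and $V\to B$ a complex $J$-vector bundle. Suppose that a central circle in $J$ acts trivially on $B$ and fixes no nonzero vector of $V$. Then the Euler class $e(V)$ is not a zero divisor in $E_J^*(B)$.*

*Proof.* Let $F$ be a connected finite complex and $k\neq0$ an integer. We first show that the $k$-series $[k](u)$ of the formal group law is not a zero divisor in
$$E^*(\mathbb{CP}^\infty\times F)=E^*(F)[[u]].$$
By the filtration theorem, it suffices to check this in $R[[u]]$, where $R$ is $MU^*\otimes\mathbb Z_p$ or $MU^*/(p,v_1,\dots,v_{h-1})$. These rings are integral domains. In the first case $[k](u)=ku+\cdots\ne0$. In the second case $[p](u)=v_hu^{p^h}+\cdots\neq0$, and hence $[k](u)\ne0$ for every $k\ne0$.

Multiplication $S^1\times J\to J$ induces a map of Borel constructions
$$\rho:\mathbb{CP}^\infty\times B_J\to B_J.$$
Its restriction to $\mathrm{pt}\times B_J$ is homotopic to the identity.

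Suppose $e(V)x=0$, and take any map $F\to B_J$. In $E^*(F)[[u]]$ we have
$$\rho^*e(V)=\prod_i[k_i](u)+w,$$
where the $k_i\ne0$ are the weights of the circle and the coefficients of $w$ are reduced classes on $F$. The reduced classes form a nilpotent ideal, so $w$ is nilpotent. Therefore $\rho^*e(V)$ is not a zero divisor. It follows that $\rho^*x$ vanishes on $\mathbb{CP}^\infty\times F$, and so $x|_F=0$. Since $F$ was arbitrary, $x=0$. ∎

Let a compact connected Lie group $\mathcal G$ act on a manifold $M$. Let $f:M\to[0,b)$ be smooth, invariant and proper. Call $f$ *admissible* if its critical set is a locally finite disjoint union of compact invariant sets $C$, on each of which $f$ is constant, and the following hold whenever $f(C)>0$.

* **(a)** The function $f$ is minimally degenerate along $C$ in Kirwan's sense. That is, there is a locally closed submanifold $\Sigma_C\supset C$ on which $f$ attains its minimum exactly along $C$, and for $x\in C$ the space $T_x\Sigma_C$ is maximal among subspaces on which the Hessian is positive semidefinite.
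* **(b)** There are a torus $S\subset\mathcal G$ with centralizer $J$, and a $J$-invariant subset $B\subset C^S$, such that $\mathcal G\times_JB\to C$ is a homeomorphism. At points of $B$, the torus $S$ fixes no nonzero vector in the negative space of the Hessian.

**Proposition 2.** *If $f$ is admissible and $0<a<b$, then $E^*_{\mathcal G}(M)\to E^*_{\mathcal G}(\{f<a\})$ is onto.*

*Proof.* By the gradient flow and Milnor's exact sequence, it suffices to extend classes across one critical value $c>0$. The sets $C$ at this level have disjoint neighbourhoods, so we may argue as if there were only one.

*An invariant minimizing manifold.* By (a), the index of the Hessian is locally constant on $C$. Fix an invariant metric. Spectral projection for the Riemannian Hessian extends the negative spaces to a smooth invariant subbundle $V\subset TM$ near $C$. Near $C$, the set
$$\Sigma=\{x:df_x|_{V_x}=0\}$$
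is an invariant submanifold with normal bundle $V$.

Each $x\in\Sigma$ close to $C$ is the strict maximum of $f$ on a disc of small fixed radius in $\exp_x(V_x)$. This disc meets $\Sigma_C$ by transversality. Hence $f(x)\ge c$, with equality only for $x\in C$. So $\Sigma$ is also a minimizing manifold as in (a).

Choose a new invariant metric with $V\perp T\Sigma$. The gradient of $f$ is then tangent to $\Sigma$. By [K, Theorem 10.4], the stable set of $C$ under the descending flow coincides with $\Sigma$ near $C$.

For small $\eta>0$ put $M_+=\{f<c+\eta\}$ and $\Sigma_\eta=\Sigma\cap M_+$. Then $\Sigma_\eta$ is a closed submanifold of $M_+$, and it shrinks to $C$ as $\eta\to0$. The flow shows that the inclusions
$$\{f<c\}\subset M_+\setminus\Sigma_\eta,\qquad \Sigma_{\eta'}\subset\Sigma_\eta\quad(0<\eta'<\eta)$$
are equivariant homotopy equivalences.

*The Euler class.* Let $\Sigma^\sharp$ be the union of the components of $(\Sigma_\eta)^S$ that meet $B$. Consider
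$$\pi:\mathcal G\times_J\Sigma^\sharp\to\Sigma_\eta.$$
By (b), $\pi$ has an equivariant section over $C$. Smooth $\mathcal G$-manifolds are equivariant absolute neighbourhood extensors, so this section extends to an equivariant map $s$ on some $\Sigma_{\eta'}$. For $\eta'$ small, short geodesics join $\pi s$ to the inclusion. Thus $\pi$ has an equivariant right homotopy inverse.

A generic circle in $S$ fixes no nonzero vector of $V|_{\Sigma^\sharp}$. Requiring its weights to be positive defines an invariant complex structure on $\pi^*V$. Pulling back by the right homotopy inverse gives one on $V|_{\Sigma_\eta}$. The map
$$\pi^*:E^*_{\mathcal G}(\Sigma_\eta)\to E_J^*(\Sigma^\sharp)$$
is injective. By Lemma 1, $e(V)$ is therefore not a zero divisor in $E^*_{\mathcal G}(\Sigma_\eta)$.

Now consider the long exact Gysin sequence
$$\cdots\to E_{\mathcal G}^{*-\operatorname{rk}_{\mathbb R}V}(\Sigma_\eta)\to E^*_{\mathcal G}(M_+)\to E^*_{\mathcal G}(\{f<c\})\to\cdots.$$
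The Gysin map followed by restriction to $\Sigma_\eta$ is multiplication by $e(V)$. So the Gysin map is injective in every degree, and restriction to $\{f<c\}$ is onto. ∎

**Remark 3.** Suppose $\mathcal G=K\cdot A_0$, where $K$ is a closed connected subgroup and $A_0$ is a central torus. If $f$ is $\mathcal G$-invariant and admissible for $K$, then it is admissible for $\mathcal G$.

Indeed, the connected group $A_0$ preserves each $C$. The base point is isolated in $(K/J)^S$, so $B$ is open and closed in $C^S$. Hence $A_0$ preserves $B$, and $C=\mathcal G\times_{JA_0}B$.

Kirwan [K, §§3–5] proved that $|\Psi_K|^2$ is admissible for any moment map $\Psi_K$ on a compact Hamiltonian $K$-manifold. In this case the critical sets are indexed by finitely many $\beta\in\mathfrak k$, with
$$S=\overline{\exp\mathbb R\beta},\qquad B=M^S\cap\Psi_K^{-1}(\beta).\tag{1}$$
No regularity of the zero level is needed.

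## 3. The construction at central levels

Put $d=\dim G$ and $\mathcal G=G\times G$. Fix an invariant norm on $\mathfrak g^*$. Let
$$D=\{(g,\xi)\in G\times\mathfrak g^*:|\xi|\le1\},\qquad (g_1,g_2)(g,\xi)=(g_2gg_1^{-1},g_1\xi).$$

**Lemma 4.** *There is a compact Hamiltonian $\mathcal G$-manifold $P$, with moment map $\nu=(\nu_1,\nu_2)$, and an equivariant embedding $D\subset P$ with complex equivariant normal bundle, such that*
$$\nu(g,\xi)=(-\xi,g\xi).$$

*Proof.* Embed $G$ in $U(k)$. Give $P=\mathbb P(\operatorname{End}(\mathbb C^k)\oplus\mathbb C)$ the Fubini–Study form and the action $[u:z]\mapsto[g_2ug_1^{-1}:z]$.

The point $[\mathrm{id}:1]$ is fixed by the diagonal subgroup, so both components of its moment value are central. Subtract this constant from $\nu$. The orbit of this point is a copy of $G$. It now lies in $\nu^{-1}(0)$, so it is isotropic. By dimension, it is Lagrangian in the locally closed complex submanifold $G^{\mathbb C}\subset P$.

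The equivariant Lagrangian neighbourhood theorem identifies a neighbourhood of $G$ in $G^{\mathbb C}$ with a neighbourhood of the zero section of $T^*G=G\times\mathfrak g^*$. The moment maps agree, since both vanish on $G$. After replacing $\xi$ by $-\xi$ if necessary, the cotangent moment map is $(-\xi,g\xi)$. Finally, rescale the symplectic form so that the neighbourhood contains $D$. ∎

Fix a finite set $\mathcal F\subset\mathfrak z^*$ of regular values. For $\varepsilon>0$ consider
$$M=X\times X\times P,$$
with the form on $P$ multiplied by $\varepsilon$. Its $\mathcal G$-moment map is
$$\Psi(x,y,q)=\big(\mu(x)+\varepsilon\nu_1(q),\ \mu(y)+\varepsilon\nu_2(q)\big).$$
Define
$$W=\Psi^{-1}\{(m,m):m\in\mathfrak z^*\},\qquad 
\Gamma=\{(x,gx,(g,\xi)):x\in X,\ (g,\xi)\in D\}.$$

The set $\Gamma$ is a compact invariant submanifold with boundary $\{|\xi|=1\}$. Its normal bundle is the sum of the pullbacks of $TX$ and of the normal bundle of $D$. It therefore has an invariant complex structure, and its real rank is $2n-2d+\dim P$.

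On $\Gamma$ we have
$$\Psi=\big(\mu(x)-\varepsilon\xi,\ g(\mu(x)+\varepsilon\xi)\big).\tag{2}$$
For central $m$, this equals $(m,m)$ exactly when $\xi=0$ and $\mu(x)=m$. In particular,
$$W\cap\partial\Gamma=\emptyset.$$

The interior of $\Gamma$ is a closed submanifold of $M\setminus\partial\Gamma$. Its Thom class thus defines a class $\tau$ on this neighbourhood of $W$, both in $E^*_{\mathcal G}$ and in ordinary equivariant cohomology.

**Proposition 5.** *For every prime $p$ there is a class $\Theta\in H_{\mathcal G}^{2n-2d+\dim P}(M;\mathbb Z_p)$ with $\Theta|_W=\tau|_W$.*

*Proof.* Let
$$K=\{(g_1,g_2):g_1g_2\in[G,G]\}.$$
This subgroup is closed and connected, and together with a central torus it generates $\mathcal G$. The annihilator of its Lie algebra is $\{(m,m):m\in\mathfrak z^*\}$. So $W$ is the zero level of the $K$-moment map $\Psi_K$.

The function $f=|\Psi_K|^2$ is admissible for $\mathcal G$, by Kirwan's theorem and Remark 3. For small $a$, the set $\{f<a\}$ misses $\partial\Gamma$. By Proposition 2, $\tau$ extends from this set to $M$ in $E^*_{\mathcal G}$. Let $\Theta$ be the image of an extension in ordinary cohomology. ∎

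Let $\mathrm{pr}_*$ denote integration over the fibre $P$.

**Proposition 6.** *For all sufficiently small $\varepsilon$ there is a sign $s=\pm1$ with the following property. Let $R$ be any commutative ring, and suppose $\Theta\in H_{\mathcal G}^*(M;R)$ satisfies $\Theta|_W=\tau|_W$. Then $s\cdot\mathrm{pr}_*\Theta$ restricts to $\delta_m$ for every $m\in\mathcal F$.*

*Proof.* Let $m\in\mathcal F$ and $Z=Z_m$. Take a small ball $U$ about $0$ in $\mathfrak g^*$. Parallel transport along rays, for an invariant connection, gives an equivariant diffeomorphism
$$\chi:Z\times U\to\mu^{-1}(m+U),\qquad \mu(\chi(z,\eta))=m+\eta,\qquad\chi(z,0)=z.$$
Since $\mathcal F$ is finite, one ball works for all $m$. Take $\varepsilon$ so small that $\varepsilon\nu_i(P)\subset U$ for $i=1,2$.

Define equivariant maps $F_t:Z\times Z\times P\to M$, for $0\le t\le1$, by
$$F_t(z,w,q)=\big(\chi(z,-t\varepsilon\nu_1(q)),\ \chi(w,-t\varepsilon\nu_2(q)),\ q\big).\tag{3}$$
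Then $F_0$ is the inclusion, and $F_1$ is a diffeomorphism onto the regular level $\Psi^{-1}(m,m)\subset W$. Therefore
$$\Theta|_{Z\times Z\times P}=F_1^*\Theta=F_1^*\tau .$$

By (2),
$$F_1^{-1}(\Gamma)=\Lambda:=\{(z,gz,(g,0))\}\cong G\times Z.$$
Use coordinates $(z,\eta,g,\xi)$ on $\Gamma$, with $x=\chi(z,\eta)$. Then
$$\Psi-(m,m)=\big(\eta-\varepsilon\xi,\ g(\eta+\varepsilon\xi)\big).\tag{4}$$
The Jacobian determinant with respect to $(\eta,\xi)$ is $(2\varepsilon)^d>0$. Hence $F_1$ is transverse to $\Gamma$, and $F_1^*\tau$ is the class dual to $\Lambda$.

The projection $\Lambda\to Z\times Z$ is the action map $a_m$. Integration over $P$ commutes with restriction. So $(\mathrm{pr}_*\Theta)|_{Z\times Z}$ is the Gysin class of $a_m$, for some orientation.

It remains to check that the resulting sign is the same for all $m$ and on all components of $Z$. Call a sign *fixed* if it depends only on $n$, $G$ and $P$. Orient $\mathfrak g$ and $\mathfrak g^*$, and orient $Z$ so that $\chi$ preserves orientation.

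* On $M$ we have $\Psi-(m,m)=(\eta_1+\varepsilon\nu_1,\eta_2+\varepsilon\nu_2)$. So the level-set orientation of $\Psi^{-1}(m,m)$ is the product orientation of $Z\times Z\times P$, up to a fixed sign.
* The Jacobian in (4) is positive. So the level-set orientation of $\Lambda\subset\Gamma\cong X\times D$ is the product orientation of $G\times Z$, up to a fixed sign.
* These product orientations give the normal bundle $TZ/\mathfrak g$ of $a_m$ its quotient orientation, up to a fixed sign. That differs from the symplectic orientation by a fixed sign, because $T_zX\cong(T_zZ/\mathfrak g)\oplus(\mathfrak g\oplus\mathfrak g^*)$ symplectically.

Thus one sign $s$ works everywhere. ∎

## 4. Proof of Theorem A

### 4.1 Reduction to finitely many levels and one prime

**Lemma 7.** *To prove Theorem A(1) or Theorem B, it suffices to find, for each prime $p$ and each finite set $\mathcal F\subset\sigma$ of regular values, a class with $\mathbb Z_p$ coefficients that restricts to $\delta_\alpha$ for all $\alpha\in\mathcal F$.*

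*Proof.* By the Marle–Guillemin–Sternberg normal form, near each orbit the moment map has the form
$$[g,\eta,v]\mapsto g(\alpha_0+\eta+\mu_0(v))$$
on a homogeneous vector bundle, with $\mu_0$ quadratic. Compact linear groups are real algebraic. So the critical values coming from a closed disc bundle in this model form a semialgebraic set. Finitely many such disc bundles cover $X$. Hence the regular values in $\sigma$ form a semialgebraic set, which has finitely many components.

The same holds for loop groups. The preimage of the closed alcove is compact, and it is covered by cross-sections. These are finite-dimensional Hamiltonian manifolds for compact groups, with moment map $\mu$ up to translation [MW].

Over each component of regular values, $\mu$ is a proper $L$-invariant submersion, so it is equivariantly locally trivial. The identity $\Delta|_{Z_\alpha\times Z_\alpha}=\delta_\alpha$ therefore holds on the whole component once it holds at one point. Let $\mathcal F$ contain one point of each component.

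All the Borel constructions involved have finitely generated homology in each degree. For $\mathcal X$, this follows from the fibration $\Omega G\to\mathcal X\to\mathcal X/\Omega G$, whose base is a compact manifold. So their cohomology with $\mathbb Z_p$ coefficients is integral cohomology tensored with $\mathbb Z_p$.

Consider the class of $(\delta_\alpha)_{\alpha\in\mathcal F}$ in the cokernel of the restriction map to
$$\bigoplus_{\alpha\in\mathcal F}H^r_{L\times L}(Z_\alpha\times Z_\alpha;\mathbb Z).$$
By hypothesis it vanishes after tensoring with every $\mathbb Z_p$. The cokernel is finitely generated, so this class is zero. ∎

Together with Propositions 5 and 6, this proves Theorem A(1) for $\sigma=\mathfrak z^*$.

### 4.2 Arbitrary faces

Put $L'=[L,L]$, $A=L/L'$ and $\widehat G=G\times A$. Embed $L$ in $\widehat G$ by $l\mapsto(l,lL')$. The face $\sigma$ is an open convex subset of $\mathfrak a^*$.

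The manifold
$$Q_\sigma=G/L'\times\sigma$$
is a stratum of the imploded cotangent bundle [GJS]. It is a Hamiltonian $\widehat G$-manifold, with action $(h,a)([g],\eta)=([hga^{-1}],\eta)$ and moment map $(-g\eta,\eta)$.

Choose a Delzant polytope $\Pi\subset\sigma$ containing $\mathcal F$ in its interior. To obtain one, start with a rational polytope with this property. Then add, in the Minkowski sense, a small Delzant polytope whose normal fan refines that of the first.

Cut $Q_\sigma$ along $\Pi$, as in [LMTW]. That is, multiply by the toric manifold of $\Pi$, with the opposite form, and reduce by $A$. Since $A$ acts freely on $Q_\sigma$, the result is a smooth compact Hamiltonian $\widehat G$-manifold $Q$. It contains $G/L'\times\operatorname{int}\Pi$ as an open subset.

Let $\widehat X=X\times Q$. For $\alpha\in\operatorname{int}\Pi$, the maps
$$j_\alpha:X\to\widehat X,\qquad x\mapsto(x,[e],\alpha),$$
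are $L$-equivariant and are all $L$-equivariantly homotopic.

The level of $\widehat X$ at the *central* value $(0,\alpha)$ is
$$\widehat Z_\alpha=\{(x,[g],\alpha):\mu(x)=g\alpha\}=\widehat G\times_LZ_\alpha .$$
So $(0,\alpha)$ is regular when $\alpha$ is. The action map $a_\alpha$ is the transverse pullback of the action map of $\widehat Z_\alpha$ along $j_\alpha\times j_\alpha$. The induced isomorphism $TZ_\alpha/\mathfrak l\cong j_\alpha^*(T\widehat Z_\alpha/\widehat{\mathfrak g})$ is symplectic, because the $Q$-component of $j_\alpha$ is constant. Hence
$$(j_\alpha\times j_\alpha)^*\delta_{(0,\alpha)}=\delta_\alpha.\tag{5}$$

Apply Propositions 5 and 6 to $\widehat G$, $\widehat X$ and the levels $(0,\alpha)$ with $\alpha\in\mathcal F$. This gives a class $\widehat\Delta$. Its pullback $(j_\alpha\times j_\alpha)^*\widehat\Delta$ does not depend on $\alpha$. By (5), it restricts to $\delta_\alpha$ for every $\alpha\in\mathcal F$. Lemma 7 now proves Theorem A(1).

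### 4.3 The invariant rational class

Over $\mathbb Q$ we single out one extension $\Theta$ by degree bounds. This device is familiar from the canonical classes of [MT] and the windows of [HL].

Let $f$ be as in Proposition 5. Choose $a$ below its first positive critical value, and so small that $\{f<a\}$ misses $\partial\Gamma$.

For each $\beta\ne0$ in (1), fix a circle in $S$ as in the proof of Proposition 2. Also fix a closed connected subgroup $J_1\subset J$ such that $S^1\times J_1\to J$ is a finite covering. By continuity of Čech cohomology,
$$H^*_{\mathcal G}(\Sigma_\eta;\mathbb Q)=\check H^*_J(B;\mathbb Q)=\check H^*_{J_1}(B;\mathbb Q)[u].$$

Consider the open and closed part of $B$ where the Morse index is $2k$. There $e(V)$ is a polynomial of degree $k$ in $u$. Its leading coefficient is the product of the weights, which is invertible. So $e(V)$ is not a zero divisor, and the rational Gysin sequence is short exact.

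Changing an extension across this critical level changes its restriction to $B$ by an arbitrary multiple of $e(V)$. By division with remainder, exactly one extension has restriction of $u$-degree less than $k$ on each such part. By induction, $\tau|_{\{f<a\}}$ has a unique extension $\Theta$ to $M$ satisfying all these bounds.

Let $\phi$ be a $\mu$-preserving equivariant symplectomorphism of $X$. Then $\phi\times\phi\times\mathrm{id}_P$ preserves $f$, the class $\tau$, the sets $B$ and the degree bounds. By uniqueness it preserves $\Theta$. Hence $s\cdot\mathrm{pr}_*\Theta$ is invariant, and it has the required restrictions by Proposition 6, with $\mathcal F$ as in Lemma 7.

For a general face, apply this to $\widehat X$ and $\phi\times\mathrm{id}_Q$, and use $j_\alpha\phi=(\phi\times\mathrm{id}_Q)j_\alpha$. This proves Theorem A(2). ∎

## 5. Proof of Theorem B

We use the following facts from [AMM].

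* The quotient $N=\mathcal X/\Omega G$ is a compact quasi-Hamiltonian $G$-manifold. Its moment map $\Phi:N\to G$ is induced by $\mathrm{Hol}_1\circ\mu$. The holonomy satisfies $\mathrm{Hol}_t(k\cdot\xi)=k(0)\mathrm{Hol}_t(\xi)k(t)^{-1}$ for $k\in LG$, and $\mathrm{Hol}_t(\alpha)=\exp(t\alpha)$ for constant $\alpha$.
* Quasi-Hamiltonian manifolds admit reduction and fusion. Fusion multiplies the moment maps. A Hamiltonian manifold with small moment map becomes quasi-Hamiltonian on exponentiating the moment map.
* The two-form is nondegenerate near $\Phi^{-1}(e)$. The moment map is a submersion exactly at the points with finite stabilizer.

### 5.1 Extension to path spaces

Let $K$ be a compact connected Lie group with an invariant inner product, and let $(M,\Phi)$ be a compact quasi-Hamiltonian $K$-manifold. Put
$$\mathcal P_K(M)=\{(x,\gamma):\ \gamma:[0,1]\to K\text{ continuous},\ \gamma(0)=e,\ \gamma(1)=\Phi(x)\}.$$
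Embed $\Phi^{-1}(e)$ in this space by constant paths.

**Proposition 8.** *Let a torus $A_0$ act on $M$, commuting with $K$ and preserving $\Phi$. Let $\tau$ be an $E_{K\times A_0}$-cohomology class on an invariant neighbourhood of $\Phi^{-1}(e)$. Then $\tau|_{\Phi^{-1}(e)}$ extends to $\mathcal P_K(M)$.*

*Proof.* We use the finite-dimensional approximation of [BTW]; see also [HS] and [Mi, §§16–17]. Up to weak equivalence we may use piecewise smooth paths. This space is exhausted by the open sublevel sets of the energy $\int|\gamma^{-1}\dot\gamma|^2$.

Given $b$, take $k$ large. The pairs $(x,\gamma)$ of energy less than $b$, with $\gamma$ geodesic on each interval $[\frac{i-1}k,\frac ik]$, form a finite-dimensional manifold. On it the energy $f_k$ is a proper map to $[0,b)$. For $a\le b$, the set $\{f_k<a\}$ is a deformation retract of $\{\text{energy}<a\}$.

Bott, Tolman and Weitsman prove that $f_k$ is Morse in Kirwan's sense and satisfies (b). These are the last two propositions stated in [BTW, §1.2]. So $f_k$ is admissible for $K$, and by Remark 3 also for $K\times A_0$.

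The class $\tau$ pulls back to $\{\text{energy}<a\}$ for small $a$. By Proposition 2 it extends successively to larger and larger sublevel sets. Milnor's exact sequence gives a class on their union. ∎

### 5.2 Reduction to central levels

Fix a prime $p$ and a finite set $\mathcal F\subset\sigma$ of regular values. Evaluation at $0$ identifies $L$ with the centralizer of $\exp\alpha$ in $G$, for $\alpha\in\sigma$. Define $L'$, $A$ and $\widehat G$ as in §4.2. Fix $\alpha_0\in\sigma$, so that $\sigma-\alpha_0$ is open and convex in $\mathfrak a^*$.

The stratum $G/L'\times\sigma$ of the imploded double [HJS] is a quasi-Hamiltonian $G$-manifold with moment map $g\exp(-\eta)g^{-1}$. It carries a commuting free $A$-action with ordinary moment map $\eta-\alpha_0$. Cut it along a Delzant polytope $\Pi$ as in §4.2, obtaining a compact manifold $Q$.

Let $\widehat N$ be the fusion product of $N$ and $Q$. It has a moment map
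$$\widehat\mu:\widehat N\to G\times\mathfrak a^*,\qquad 
\widehat\mu(x,[g],\eta)=\big(\Phi(x)\,g\exp(-\eta)g^{-1},\ \eta-\alpha_0\big).$$
Its level at $m_\alpha=(e,\alpha-\alpha_0)$ is $\widehat G\times_LZ_\alpha$.

Write $\bar z\in N$ for the image of $z\in\mathcal X$. For $\alpha\in\operatorname{int}\Pi$, define
$$j_\alpha:\mathcal X\to\mathcal P_G(\widehat N),\qquad 
z\mapsto\Big((\bar z,[e],\alpha),\ t\mapsto \mathrm{Hol}_t(\mu(z))\exp(-t\alpha)\Big).$$
For $k\in L$ we have $\exp(t\alpha)=k(0)\exp(t\alpha)k(t)^{-1}$. It follows that $j_\alpha$ is $L$-equivariant.

These maps are all equivariantly homotopic. The map $j_\alpha$ sends $Z_\alpha$ to the level $m_\alpha$, with constant paths. As in (5), it pulls $\delta_{m_\alpha}$ back to $\delta_\alpha$.

By Lemma 7, it remains to find a class in
$$H^r_{\widehat G\times\widehat G}\big(\mathcal P_G(\widehat N)\times\mathcal P_G(\widehat N);\mathbb Z_p\big)$$
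that restricts to $\delta_{m_\alpha}$ for all $\alpha\in\mathcal F$.

### 5.3 The graph construction

Regard $G\times\mathfrak a^*$ as a group, with exponential map defined on $\widehat{\mathfrak g}^*=\mathfrak g\oplus\mathfrak a^*$. Write $\eta^G$ for the $\mathfrak g$-component of $\eta$.

Take $P$ from Lemma 4 for the group $\widehat G$. For small $\varepsilon$, exponentiation and fusion give $M=\widehat N\times\widehat N\times P$ the moment map
$$\Psi(x,y,q)=\big(\widehat\mu(x)\exp(\varepsilon\nu_1(q)),\ \widehat\mu(y)\exp(\varepsilon\nu_2(q))\big).$$
Put $W=\Psi^{-1}\{(m,m):m\in\{e\}\times\mathfrak a^*\}$, and define $\Gamma$ as in §3. On $\Gamma$,
$$\Psi=\big(\widehat\mu(x)\exp(-\varepsilon\xi),\ g\cdot(\widehat\mu(x)\exp(\varepsilon\xi))\big).$$

On $\Gamma\cap W$ this forces $\exp(2\varepsilon\xi)=e$. Hence $\xi=0$ and $\widehat\mu(x)\in\{e\}\times\mathfrak a^*$. So $W$ misses $\partial\Gamma$. Moreover, the two-form of $\widehat N$ is nondegenerate near these points $x$, so the normal bundle of $\Gamma$ is complex near $W$. We obtain a Thom class $\tau$ on a neighbourhood of $W$.

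Write $\widehat G\times\widehat G=K\times A_0$, where
$$K=G\times G\times\{(a^{-1},a):a\in A\}$$
and $A_0$ is the second copy of $A$. Let $\psi:M\to\mathfrak a^*$ be the moment map of the last factor of $K$. Choose the inner product on $\mathfrak a$ so large that $\exp\psi=e$ only where $\psi=0$. Then $M$ is a quasi-Hamiltonian $K$-manifold whose identity level is $W$.

By Proposition 8, $\tau|_W$ extends to $\mathcal P_K(M)$. Let $\Theta$ be the image of an extension in cohomology with $\mathbb Z_p$ coefficients.

Define an equivariant map
$$I:\mathcal P_G(\widehat N)\times\mathcal P_G(\widehat N)\times P\to\mathcal P_K(M)$$
by sending $((x,\gamma_1),(y,\gamma_2),q)$ to the point $(x,y,q)$ with the path
$$t\mapsto\Big(\gamma_1(t)\exp(t\varepsilon\nu_1^G(q)),\ \gamma_2(t)\exp(t\varepsilon\nu_2^G(q)),\ \exp(t\psi(x,y,q))\Big).$$
We claim that $\mathrm{pr}_*I^*\Theta$ is the required class, up to one overall sign.

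Let $m=m_\alpha$ and $Z=\widehat\mu^{-1}(m)$. Choose $\chi$ as in Proposition 6, now with $\widehat\mu(\chi(z,\eta))=m\exp\eta$. Lift $\chi$ to $\mathcal P_G(\widehat N)$ using the path $t\mapsto\exp(t\eta^G)$.

Formula (3) then defines an equivariant homotopy from the inclusion of $Z\times Z\times P$ to a map $F_1$. The composite $IF_1$ has constant paths, and it identifies $Z\times Z\times P$ with $\Psi^{-1}(m,m)\subset W$. Thus
$$(I^*\Theta)|_{Z\times Z\times P}=(IF_1)^*\tau .$$

The preimage of $\Gamma$ is again $\Lambda\cong\widehat G\times Z$. Along $\Lambda$, the differential of $\Psi|_\Gamma$ is that of (4). The transversality and orientation computations of Proposition 6 use only this differential and the two-form near $Z$, so they apply unchanged. Integrating over $P$ gives $s\,\delta_m$, with $s$ independent of $m$. This proves Theorem B. ∎

## 6. Proof of Corollary C

Write $X$ for either $X$ or $\mathcal X$. Put $Z=Z_\alpha$, $Y=Y_\alpha$ and $R=\mathbb Z[1/\ell]$.

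Over $R$, the equivariant homology and cohomology of $Z$ are those of $Y$. Let $[Y]\in H_r^L(Z;R)$ be the fundamental class, with each component divided by the order of its generic stabilizer. Write $\int_Y$ for the slant product with $[Y]$ in the first factor, so that $\int_Y\delta_\alpha=1$. Define
$$l_\alpha(c)=\int_Y(c\times1)\cup\Delta|_{Z\times X}\ \in H_L^*(X;R).$$

The classes $c\times1$ and $1\times c$ have the same pullback under $a_\alpha$. By the projection formula,
$$l_\alpha(c)|_Z=\int_Y(c\times1)\cup\delta_\alpha=\int_Y\delta_\alpha\cup(1\times c)=c.\qquad∎$$
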